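\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Imm}{\operatorname{Imm}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\V}{\mathcal V}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title[Completeness for Sobolev metrics on immersions]{Completeness for Sobolev Metrics on Spaces of Immersions in Dimension up to Six, and up to Seven in Euclidean Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Sobolev metrics with constant coefficients on the space of immersions of a closed $m$-manifold into a manifold of bounded geometry. For $m\le6$, any codimension and sufficiently high order, geodesics exist for all time, the space of Sobolev immersions is metrically complete, and minimizing geodesics exist. For a Euclidean target the same holds for $m=7$. The proof uses the geodesic distance to bound from below the scale at which the induced metric is almost flat.
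\end{abstract}

\maketitle

\section{Introduction}

Bruveris, Michor and Mumford \cite{BMM} proved that Sobolev metrics of order at least two with constant coefficients are geodesically complete on the space of closed plane curves. They asked whether this extends to immersions of a compact manifold $M$ into a suitable manifold $N$, and identified an obstacle: the lack of Sobolev inequalities whose constants can be controlled as the immersion moves. We overcome this obstacle in the following range.

\begin{theorem}\label{main}
Let $M$ be a closed connected manifold of dimension $m$, let $N$ have bounded geometry, and let
\[
G_f(h,h)=\int_M\sum_{j=0}^k a_j|\nabla^jh|^2\,\mathrm{vol}_g,\qquad a_j\ge0,\quad a_0,a_k>0 .
\]
Assume that $m\le6$ and $k>\frac m2+5$, or that $m=7$, $k\ge11$ and $N=\R^d$. Then:
\begin{enumerate}
\item[(a)] $\Imm^k(M,N)$ is complete for the geodesic distance of $G$.
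\item[(b)] Geodesics exist for all time in $\Imm^l(M,N)$, for every integer $l\ge k$ and for $l=\infty$.
\item[(c)] Any two points in one component of $\Imm^k(M,N)$ are joined by a minimizing geodesic.
\end{enumerate}
For $m=7$, $k\ge11$ and general $N$, the conclusions hold on every component whose elements are not null-homotopic.
\end{theorem}

Here $\Imm^l$ is the space of immersions of class $H^l$, $g$ is the metric induced by $f$, and $\nabla$ combines the Levi-Civita connections of $g$ and $N$. Bounded geometry means that $N$ is complete, has positive injectivity radius, and that its curvature and all covariant derivatives of the curvature are bounded. Sobolev metrics in this generality go back to \cite{BHM}.

The theorem of \cite{BMM} has been extended to metric completeness and minimizing geodesics for curves in $\R^d$ \cite{Br}, to curves in manifolds \cite{BMM2}, and to fractional orders above $3/2$ \cite{BHeM}. The closest work in higher dimension is that of Bauer, Maor and Wirth \cite{BMW}. They prove completeness for surfaces in $\R^d$ when powers of the mean curvature are inserted as weights, and they leave the unweighted case open. They also record Mumford's conjecture that Sobolev metrics of high order on spaces of immersions are geodesically complete. Theorem \ref{main} confirms it, without weights, in the stated dimensions.

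We do not control the second fundamental form. Instead we call $g$ \emph{$\rho$-flat} if loops of length at most a multiple of $\rho$ almost close up when developed into Euclidean space (Definition \ref{def:flat}). Such a metric satisfies the Sobolev inequalities of a Euclidean ball of radius $\rho$. Our main estimate holds in every dimension.

\begin{theorem}\label{scale}
There are $c,\rho_0>0$, depending only on $m$ and $N$, with the following property. Let $f_\tau$, $0\le\tau\le1$, be a smooth path of immersions with velocity $h$, and put $\Lambda=\sum_{j=0}^5\|\nabla^jh\|_\infty$. If $\rho\le\rho_0$, if $g_0$ is $2\rho$-flat, and if
\[
\rho^3\int_0^1\Lambda\,d\tau\le c,
\]
then every $g_\tau$ is $\rho$-flat.
\end{theorem}

The Sobolev inequality gives $\Lambda\lesssim\rho^{-m/2}\|h\|_G$, so the power $\rho^3$ is exactly what dimension six requires. To obtain it we study a loop that is furthest from closing up. In a Riemannian product such a loop lies in one factor. A quantitative form of this fact shows that $\nabla^2h$ almost vanishes in the directions of the loop. The model for this argument is de Rham's decomposition theorem \cite[Ch.~IV]{KN}. The passage from Sobolev inequalities to completeness follows the scheme of \cite{Br,BMM2,BMW}.

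The natural conjecture for $N=\R^d$ is completeness for all $m$ and all $k>\frac m2+1$. We do not prove it: dimensions $m\ge8$, and orders below those of Theorem \ref{main}, are not covered.

\section{Background Material and Notation}

We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\le CY$. What $C$ may depend on is specified in each section. The curvature of $g$ is denoted by $\Rm$ and that of $N$ by $\bar R$.

\subsection{Interpolation}
Integration by parts gives $\|\nabla^jh\|_2^2\le\sqrt m\,\|\nabla^{j-1}h\|_2\|\nabla^{j+1}h\|_2$. Landau's inequality along complete geodesics gives the analogue for sup norms. Hence, with constants independent of $f$,
\begin{equation}\label{interp}
\sum_{j\le k}\|\nabla^jh\|_2\lesssim\|h\|_G,\qquad
\|\nabla^jh\|_\infty^2\lesssim\|\nabla^{j-1}h\|_\infty\|\nabla^{j+1}h\|_\infty .
\end{equation}

\subsection{The Defect of a Loop}
A loop is an $H^1$-map $\gamma:[0,1]\to M$ with $\gamma(0)=\gamma(1)$. Write $T=\gamma'$ and identify the tangent spaces along $\gamma$ by parallel transport, starting from $\gamma(0)$. Put
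\[
\|\gamma\|^2=\int_0^1|T|^2ds,\qquad D(\gamma)=\int_0^1T\,ds\in T_{\gamma(0)}M .
\]
The \emph{defect} $D$ is the gap in the Cartan development of $\gamma$ \cite[Ch.~III]{KN}. It does not depend on the parametrization, while $\|\gamma\|$ is at least the length, with equality at constant speed. The defect is continuous under weak $H^1$-convergence. For a fixed smooth metric, $|D|=O(\|\gamma\|^3)$ as $\|\gamma\|\to0$.

\subsection{Variational Formulae}
For an endomorphism field $A$, regarded as a $TM$-valued one-form, put $\Theta_A(X,Y,Z)=\ip{d^\nabla A(X,Y),Z}$.

\begin{lemma}\label{variation}
Let $\p_\tau g=\ip{A\cdot,\cdot}+\ip{\cdot,A\cdot}$, and let $\gamma$ be a fixed loop with $D\neq0$. With $e=D/|D|$,
\[
\p_\tau\|\gamma\|^2=2\int\ip{AT,T},\qquad
\p_\tau|D|=\int\ip{AT,e}+\iint_{t<s}\tilde\Theta_A\big(T(t),T(s),e\big)\,dt\,ds .
\]
Here $\tilde\Theta_A$ is evaluated at $\gamma(t)$ and is a fixed linear combination of $\Theta_A$ with permuted arguments.
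\end{lemma}

\begin{proof}
Let an orthonormal coframe evolve by $\dot\theta=A\theta$. Differentiating $d\theta+\omega\wedge\theta=0$ gives $d^\nabla A+\dot\omega\wedge\theta=0$. Koszul's formula then expresses $\ip{\dot\omega(X)Y,Z}$ through the permutations of $\Theta_A(X,Y,Z)$. The components of $T$ vary by $AT$, and parallel transport up to time $s$ varies by the integral of $\dot\omega(T)$ over $[0,s]$.
\end{proof}

\subsection{Projections}\label{proj}
Let $\p$ be a metric covariant derivative, or the action of a curvature endomorphism on tensors. Suppose that the eigenvalues of a symmetric field $B$, or the singular values of a field of linear maps $B$, avoid an interval of length $z$. Standard perturbation theory shows that the projection $P$ onto the directions above this interval satisfies $|\p P|\lesssim|\p B|/z$. If $B$ has constant rank and its nonzero singular values are at least $z$, its pseudo-inverse satisfies $|\p B^+|\lesssim|\p B|/z^2$.

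\begin{lemma}\label{mixed}
Let $P$ be an orthogonal projection with $|[\Rm(X,Y),P]|\le\kappa$ for all unit $X,Y$. Then $|\Rm(X,Y)P|\lesssim\kappa$ for all unit $X,Y$ with $PX=0$.
\end{lemma}

\begin{proof}
Consider $\ip{\Rm(X,Y)Z,U}$ with $PZ=Z$. If $PU=0$, use the hypothesis. If $PU=U$ and $PY=Y$, use pair symmetry first. If $PU=U$ and $PY=0$, use the Bianchi identity first.
\end{proof}

\section{Metrics that are Flat at a Given Scale}

We use three constants: an exponent $\alpha=\alpha(m)\in(0,1]$, fixed in Lemma \ref{drift}, an absolute constant $\nu$, and a small absolute constant $\delta$. With $C_1$ from Lemma \ref{gap}, choose $\nu$ and $\delta$ so that $2^\nu\ge4C_1$, $C_1\delta\le\frac14$ and $8\delta(1+8^\nu)\le\frac1{10}$. In this section implied constants depend only on $m$ and the number of derivatives involved.

\begin{definition}\label{def:flat}
Put $\omega_\rho(r)=\delta r(r/\rho)^\alpha\big(1+(r/\rho)^\nu\big)$ and $F(\gamma)=|D(\gamma)|/\omega_\rho(\|\gamma\|)$. The metric $g$ is \emph{$\rho$-flat} if $F(\gamma)\le1$ whenever $0<\|\gamma\|<8\rho$.
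\end{definition}

Note that $\omega_\rho(r)\le r/10$ for $r\le8\rho$, and that $\omega_{2\rho}\le2^{-\alpha}\omega_\rho$. Every smooth metric is $\rho$-flat for all small $\rho$.

\subsection{Contracting Loops}
Consider the following ODE on the Hilbert manifold of loops. It fixes the base point:
\begin{equation}\label{flow}
\p_\sigma\gamma(s)=Y(s)=-\int_0^s(T-D)\,dt .
\end{equation}
We have $|Y|\le\|\gamma\|$ and $\nabla_\sigma T=\nabla_sY=D-T$. Therefore $\p_\sigma\|\gamma\|^2=-2(\|\gamma\|^2-|D|^2)$, and the flow exists for all $\sigma\ge0$.

The next lemma is a local-to-global statement in the spirit of Bowditch's shrinkable loops \cite{Bo}.

\begin{lemma}\label{gap}
There is an absolute constant $C_1$ with the following property. Suppose that $C_1\delta\le\frac14$ and that $|D(\gamma)|\le2\delta\|\gamma\|$ whenever $\|\gamma\|\le\rho$. If $\gamma$ can be joined to a constant loop through loops of norm $<200\rho$, then $|D(\gamma)|\le C_1\delta\|\gamma\|$, and \eqref{flow} contracts $\gamma$ with nonincreasing norm.
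\end{lemma}

\begin{proof}
Take a loop of length at most $\rho/2$ and attach a geodesic tail of length $\rho/4$ in an arbitrary direction. Comparing the two defects shows that the holonomy of the loop is within $12\delta$ of the identity.

Let $\mathcal C$ be the set of loops of norm $<200\rho$ whose whole trajectory satisfies $|D|\le\frac12\|\gamma_\sigma\|$. On $\mathcal C$ the norm decays like $e^{-3\sigma/4}$. So a loop of norm $\le\rho$ is reached in a bounded number of time steps, in each of which every point moves by at most $\rho/10$. Two consecutive loops bound a ladder made of a bounded number of cells of length $\le\rho/2$. Each cell has holonomy $1+O(\delta)$ and defect $O(\delta\rho)$, and is joined to the base point by a path of length $O(\rho)$. Hence each step changes $D$ by $O(\delta\rho)$. This gives $|D|\le C_1\delta\|\gamma\|\le\frac14\|\gamma\|$ on $\mathcal C$.

The set $\mathcal C$ is invariant under the flow and contains all loops of norm $\le\rho$. By continuous dependence on initial data, it is closed among the loops of norm $<200\rho$, and by the improved bound it is also open.
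\end{proof}

Call a loop \emph{inessential} if it can be joined to a constant loop through loops of norm $<100\rho$, and \emph{essential} otherwise. If $g$ is $\rho$-flat, then by the choice of $\nu$
\begin{equation}\label{quarter}
F(\gamma)\le\tfrac14\quad\text{for inessential loops with }\|\gamma\|\ge2\rho .
\end{equation}

\subsection{The Sobolev Inequality}

\begin{lemma}\label{sobolev}
Let $g$ be $\rho$-flat and let $n>m/2$ be an integer. Every smooth section $B$ of a Euclidean vector bundle with a metric connection satisfies
\[
|B(x)|\lesssim\sum_{i=0}^n\rho^{\,i-m/2}\|\nabla^iB\|_{L^2(B_\rho(x))}.
\]
\end{lemma}

\begin{proof}
Rolling $M$ along a polygon in $\R^m$ defines a diffeomorphism of the orthonormal frame bundle. It is a composition of flows of the standard horizontal vector fields, so it preserves the natural measure.

Let $c>0$ be small and $J$ large, and put $\ell_j=c\rho2^{-j}(1+2^{-\alpha j})$. Summing geometric series gives
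\[
\ell_j-\sum_{j<i\le J}\ell_i\ \ge\ c'c\rho\,2^{-(1+\alpha)j}+c\rho\,2^{-J},\qquad c'=c'(\alpha)>0 .
\]
For $\xi_1,\dots,\xi_J\in\{0,1\}^m$, consider the polygon that moves with velocity $\xi_j$ for time $\ell_j$, in the order $j=J,J-1,\dots,1$. Let $U$ be the set of all frames over the ball of radius $c\rho2^{-J-1}$ about $x$.

The images of $U$ under these $2^{mJ}$ polygons are disjoint. Indeed, suppose that two images meet, and let $j$ be the smallest index at which the sequences differ. Cancel the common final part of the two polygons, and join the two starting points through $x$. This gives a loop of length $O(c\rho2^{-j})$ and defect at least $c'c\rho2^{-(1+\alpha)j}$. Flatness bounds its defect by $O(c^{1+\alpha}\rho2^{-(1+\alpha)j})$, which is a contradiction if $c$ is small.

Now choose the frame in $U$ and the sequence uniformly at random, and let $x_t\in B_\rho(x)$, $0\le t\le t_1$, be the rolled path. If $t$ belongs to step $j$, then $t\lesssim\rho2^{-j}$. Given $\xi_j$, the frame at time $t$ is uniformly distributed on $2^{m(J-j)}$ disjoint copies of $U$. For large $J$ the density of $x_t$ is therefore $O(t^{-m})$. Integrating $n$ times from the end of the path,
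\[
|B(x_0)|\lesssim\sum_{i<n}\rho^i|\nabla^iB(x_{t_1})|+\int_0^{t_1}t^{n-1}|\nabla^nB(x_t)|\,dt .
\]
Take expectations and apply Cauchy--Schwarz. Since $t_1$ is comparable to $\rho$ and $t^{n-1-m/2}$ is integrable, the claim follows as $J\to\infty$.
\end{proof}

\section{Extremal Loops}\label{extremal}

Throughout this section $\gamma$ is a unit speed loop at $x_0$ with $|D(\gamma)|=b>0$, and
\begin{equation}\label{ext}
|D(\gamma')|\le b\,w(\|\gamma'\|)\le\tfrac1{10}\|\gamma'\|\qquad\text{for all loops with }\|\gamma'\|\le2 .
\end{equation}
Here $w$ is a smooth function with $w(1)=1$ and $1+\alpha\le rw'/w\le2+\nu$. In particular $w(r)\le r^{1+\alpha}$ for $r\le1$, and $w'$ is bounded on $(0,2]$. Implied constants depend on $m$ and $\alpha$, but \emph{exponents of $b$ depend on $m$ only}.

Let $\V(A)$ be the derivative of $\log\big(|D(\gamma)|/w(\|\gamma\|)\big)$ under the variation of $g$ in Lemma \ref{variation}. It depends only on the symmetric part of $A$. Since $\gamma$ is a maximizer and the quotient is invariant under diffeomorphisms,
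\begin{equation}\label{crit}
\V(\nabla X)=0\ \text{ for every vector field }X,\qquad \V(\Id)=1-w'(1)\le-\alpha .
\end{equation}

The \emph{active vectors} are $e=D(\gamma)/b$ and the vectors $T(s)$, each extended along $\gamma$ by parallel transport. They are indexed by $[0,1]\sqcup\{e\}$, which we equip with Lebesgue measure plus a unit mass. A \emph{weight} is a function $\mu\ge1$ on this index set, and $\|\mu\|$ is its $L^2$-norm. An inequality such as $|Bu|\le\mu$ is meant for every active vector $u$, at every point of $\gamma$, with $\mu$ evaluated at $u$. By Lemma \ref{variation}, $\V(A)$ involves $A$ and $\Theta_A$ only on active vectors, with coefficients $O(1/b)$.

\subsection{Flags}
Fix large parameters $K_*=(C/b^3)^{2m+1}$ and $\Gamma=C'K_*^2/b^3$. The constant $C$ is chosen large first, and then $C'$.

A \emph{flag} consists of an open set $U\ni x_0$, smooth orthogonal projections $1=\pi_0\ge\dots\ge\pi_j=\pi$ of $TM|_U$ with $j\le m$, and numbers $\kappa_1,\dots,\kappa_j\in(0,1]$. Put
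\[
|v|_*=\max\big\{|v|,\ \kappa_l^{-1}|v-\pi_lv|\ (1\le l\le j)\big\}.
\]
From now on $\p$ denotes either $\nabla_v$ with $|v|_*\le1$, or the action of $\Rm(X,Y)$ with $|X|,|Y|\le1$. In the second case we set $v=0$. Write $[B]$ for the supremum of $|\p B|$ over $U$ and over all such $\p$. We require:
\begin{itemize}
\item $[\pi_l]\le\kappa_l$ for all $l$;
\item $|u|_*\le\mu$ for a weight with $\|\mu\|\le K\le K_*$;
\item $U$ is \emph{wide}: the points reached from $x_0$ by paths in $U$ of length $\le2$ and $|\cdot|_*$-length $\le C_0K_*$ form a relatively compact subset of $U$.
\end{itemize}
Here $C_0$ is the constant arising in the proof of Lemma \ref{split}. The trivial flag has $j=0$, $U=B_3(x_0)$ and $\mu=1$.

Suppose $[B]\lesssim\zeta$. Restricting $U$ to the set where the eigenvalues or singular values of $B$ stay within a small fixed multiple of $\Gamma\zeta$ of their values at $x_0$ keeps $U$ wide, because $\Gamma\gg C_0K_*$. So spectral gaps of size $\gtrsim\Gamma\zeta$ at $x_0$ persist on a wide set. We make such restrictions without comment.

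\subsection{The Loop Lies in One Factor}

\begin{lemma}\label{split}
Let $\pi=P+Q$ be an orthogonal splitting on $U$, and let $\kappa\ge\max\{\kappa_l,[P],[Q]\}$.
\begin{enumerate}
\item[(i)] After possibly exchanging $P$ and $Q$, we have $|u-Pu|\le\kappa\mu'$ for a weight with $\|\mu'\|\lesssim Kb^{-3}$.
\item[(ii)] If $|\Rm(X,Y)Q|\le\kappa$ for all unit $X,Y$, this holds without exchanging them.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\eta=K\kappa$. We may assume that $\eta/b^3$ is small, since otherwise a constant weight will do.

Let $\nabla'$ be the connection obtained from $\nabla$ by projecting to the three summands $P$, $Q$, $1-\pi$. The difference $\nabla_v-\nabla'_v$ is off-diagonal and of size $O(\kappa|v|_*)$. We consider loops in $U$, based at $x_0$, of norm at most $2$ and with $\int|T|_*^2\lesssim K^2$. For such a loop put $p=\|PT\|_{L^2}$ and $q=\|QT\|_{L^2}$. Let $D_P$ and $D_Q$ be the integrals of $PT$ and $QT$, taken with $\nabla'$-parallel transport. The two parallel transports differ by $O(\eta)$, and by $O(\eta^2)$ in the diagonal blocks. Since $\|T-\pi T\|_{L^2}\lesssim\eta$, it follows that
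\begin{equation}\label{blocks}
\begin{gathered}
PD=D_P+O(\eta q+\eta^2),\qquad QD=D_Q+O(\eta p+\eta^2),\\
D-\pi D=O(\eta),\qquad \|\cdot\|^2=p^2+q^2+O(\eta^2).
\end{gathered}
\end{equation}

\emph{Step 1: contracting one factor.} The \emph{$Q$-flow} has velocity $Y(s)=-\int_0^s(QT-D_Q)\,dt$, integrated with $\nabla'$-transport. Then $QY=Y$, $|Y|\le q$ and $Y(0)=Y(1)=0$. From $\nabla_\sigma T=\nabla_sY$ we get
\begin{equation}\label{Qflow}
\nabla'_\sigma T=D_Q-QT+O(\kappa q|T|_*).
\end{equation}
Thus $\frac12\p_\sigma q^2=|D_Q|^2-q^2+O(\eta q^2)$. As long as $|D_Q|\le q/2$, we have $q\le q_0e^{-\sigma/2}$, where $q_0$ is the initial value.

By \eqref{Qflow}, $\p_\sigma|T|\le Cq(1+|T|_*)$. Since $\pi_lY=Y$,
\[
\nabla_\sigma(T-\pi_lT)=(\nabla_T\pi_l)Y-(\nabla_Y\pi_l)T=O(\kappa_lq|T|_*).
\]
By Gronwall's inequality, $\int|T|_*^2$ grows by at most a constant factor.

Equation \eqref{Qflow} also gives $|\p_\sigma p|\lesssim\eta q$. The curvature of $\nabla'$ on the summand $P$, evaluated on $(Y,T)$, is $P\Rm(Y,T)P+O(\kappa^2q|T|_*)$. By Lemma \ref{mixed} it is $O(\kappa q|T|_*)$. Hence $|\p_\sigma D_P|\lesssim\eta q$. Altogether,
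\begin{equation}\label{conserved}
p\text{ and }D_P\text{ change by }O(\eta q_0)\text{ while }|D_Q|\le q/2 .
\end{equation}
The same holds with $P$ and $Q$ exchanged. Below, at most two flows are composed. So all loops have norm $\le1+O(\eta)$ and $|\cdot|_*$-length $\le C_0K$, and they stay in a compact subset of $U$.

\emph{Step 2: both factors can be contracted.} We claim that
\begin{equation}\label{closure}
|D_P|\le p/4+O(\eta),\qquad |D_Q|\le q/4+O(\eta).
\end{equation}
For the larger of the two components this follows from \eqref{ext} and \eqref{blocks}, as $\sqrt2/10<1/4$. If $p<q$, we can therefore run the $Q$-flow until $q\le\max(p,C\eta)$. The resulting loop satisfies the first inequality by \eqref{ext} and \eqref{blocks}. By \eqref{conserved}, so does the original one. The case $q<p$ is symmetric.

\emph{Step 3: comparison.} Now let $p,q,D_P,D_Q$ refer to $\gamma$, and label the summands so that $q\le p$. Then $p\ge\frac12$. By \eqref{closure} we can run the $Q$-flow until its $Q$-component is $O(\eta)$. The resulting loop has norm at most $p+O(\eta q+\eta^2)$ and defect at least $|D_P|-O(\eta q+\eta^2)$. Likewise we can run the $P$-flow. Applying \eqref{ext} to the two resulting loops gives
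\[
|D_P|\le b\,p^{1+\alpha}+O(\eta q+\eta^2),\qquad |D_Q|\le b\,q^{1+\alpha}+O(\eta).
\]
By \eqref{blocks} and $|D_Q|\le q$, we have $b^2=|D_P|^2+|D_Q|^2+O(\eta q+\eta^2)$. Since $p^2+q^2\le1$ and $q^2\le\frac12$,
\[
b^2(1-2^{-\alpha})q^2\le b^2\big(1-p^{2+2\alpha}-q^{2+2\alpha}\big)\lesssim\eta q+\eta^2 .
\]
Thus $q\lesssim\eta/b^2$, and $|Qe|\lesssim\eta/b^3$ at $x_0$. Parallel transport along $\gamma$ changes $|Qu|$ by at most $\eta$. Together with $|u-\pi u|\le\kappa\mu$, this proves (i).

For (ii), return to the given labels and suppose that $Q$ is the larger component. The curvature of $\nabla'$ on $Q$, evaluated on $(Y,T)$, is now $O(\kappa q|T|_*)$. Since $Y$ vanishes at both ends, the $Q$-flow also conserves $D_Q$ up to $O(\eta)$. It reduces $q$ to $O(\eta)$, so $D_Q=O(\eta)$. Also $|D_P|\le p\lesssim\eta/b^2$. Hence $b\lesssim\eta/b^2$, which we had excluded.
\end{proof}

\begin{lemma}\label{flatdir}
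Let $B=B\pi$ be a field of linear maps from $TM|_U$ to a Euclidean bundle with a metric connection. Suppose that $|\nabla_vB|\lesssim\zeta|v|_*$, that $|B\Rm(X,Y)|\lesssim\zeta$ for unit $X,Y$, and that $\kappa_l|B(x_0)|\lesssim\zeta$ for all $l$. Then $|Bu|\le\Gamma\zeta\mu'$ for a weight with $\|\mu'\|\lesssim1$.
\end{lemma}

\begin{proof}
Let $\sigma_1\ge\dots\ge\sigma_m\ge\sigma_{m+1}=0$ be the singular values at $x_0$, with a zero appended, and put $z_i=\sigma_i-\sigma_{i+1}$. If $z_i\ge\Gamma\zeta$, the projection $Q_i\le\pi$ onto the first $i$ singular directions is defined on a wide set. It satisfies $|\nabla_vQ_i|\lesssim|v|_*\zeta/z_i$ and $|Q_i\Rm(X,Y)|\lesssim\zeta/z_i$. Lemma \ref{split}(ii) gives $z_i|Q_iu|\le\zeta\mu_i$ with $\|\mu_i\|\lesssim Kb^{-3}\le\Gamma$. Finally, along $\gamma$ we have $|Bu|\lesssim\Gamma\zeta+\sum z_i|Q_iu|$, where the sum runs over these $i$.
\end{proof}

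\subsection{Almost Affine Tensor Fields}
The next proposition is the core of the proof. Its error term involves the second derivative of $S$, and not the first.

\begin{proposition}\label{affine}
On $B_3(x_0)$, let $S$ be a symmetric endomorphism field and $L$ a one-form with values in symmetric endomorphisms. Suppose that, for the trivial flag,
\[
|\p S-L(v)|\le\ep_0,\qquad|\p L|\le\ep_0 .
\]
Then there is $\lambda\in\R$ such that every function $\phi$ with $|\phi|+|d\phi|\le1$ satisfies
\[
|\V(\phi S)-\lambda\V(\phi\Id)|\lesssim b^{-C}\ep_0,\qquad C=C(m).
\]
\end{proposition}

\begin{proof}
We may assume $\ep_0>0$. We construct successively smaller flags and $S$-invariant subbundles $W\subset TM|_U$. Let $\Pi$ be the projection onto $W$, and let $\lambda$ be the midpoint of the spectrum of $S|_W$ at $x_0$. Put
\[
S_W=\Pi(S-\lambda)\Pi,\quad L_W(v)=\Pi L(\pi v)\Pi,\quad
z=\max(\ep,|S_W(x_0)|),\quad\beta=|L_W(x_0)| .
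\]
Derivatives of $S_W$ and $L_W$ are always compressed to $W$. For a number $\ep\ge\ep_0$ and the weight $\mu$ of the flag, we maintain:
\begin{enumerate}
\item[(1)] $|\p S_W-L_W(v)|\le\ep$ and $|\p L_W|\le\ep$;
\item[(2)] $[\Pi]\le\sqrt{\ep/z}$, $\ \kappa_l\le\sqrt{\ep/z}$ and $\kappa_l\beta\le\ep$;
\item[(3)] $|u-\Pi u|\le\sqrt{\ep/z}\,\mu$;
\item[(4)] for active $u,u',u''$, with $\bar\mu$ the sum of their weights,
\[
|\ip{(S-\lambda-S_W)u,u'}|+|\ip{(L(u)-L_W(u))u',u''}|\le\ep\bar\mu^2 .
\]
\end{enumerate}
These hold initially, with the trivial flag, $W=TM$ and $\ep=\ep_0$.

\emph{Case A: $\beta>\Gamma\sqrt{z\ep}$.} Then $\beta>\Gamma\ep$, so we may assume $|L_W|\le2\beta$ on $U$.

We first show that $L_W(x_0)$, restricted to the range of $\pi$, has a singular value below $\beta/2$. If not, consider the vector field $X=L_W^+S_W$. Along $\gamma$ we have $|S_W|\lesssim z+K\beta$. By (1) and Section \ref{proj},
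\[
\p X=\pi v+O\big(\ep/\beta+|S_W|\ep/\beta^2\big)=v+O(K/\Gamma),
\]
where we also used $\kappa_l\le\ep/\beta\le1/\Gamma$. Thus $\nabla_TX=T+O(K|T|_*/\Gamma)$, and $d^\nabla\nabla X=\Rm(\cdot,\cdot)X=O(K/\Gamma)$. Lemma \ref{variation} gives $\V(\nabla X)=\V(\Id)+O(K^2/(b\Gamma))$. This contradicts \eqref{crit}.

So the singular values on the range of $\pi$ have a gap of size $\gtrsim\beta$. It defines a nontrivial splitting $\pi=P+Q$ to which Lemma \ref{split} applies with $\kappa=C\ep/\beta$. Extend the flag by $\pi_{j+1}=P$ and $\kappa_{j+1}=\kappa$, where $P$ is the summand selected by that lemma. The norm of the weight grows by a factor $O(b^{-3})$. The set $U$ stays wide, since $|\cdot|_*$ only increases.

The new $L_W$ is the old one composed with $P$. Hence all new errors in (1) and (4) are of size $O(\beta\kappa)=O(\ep)$, times the new weight in (4). Also $\kappa\le\sqrt{\ep/z}$. So (1)--(4) hold with $\ep$ replaced by $C\ep$.

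\emph{Case B: $\beta\le\Gamma\sqrt{z\ep}$ and $z>\Gamma^4\ep$.} Put $\kappa=\Gamma\sqrt{\ep/z}<1/\Gamma$. We may assume $|L_W|\lesssim\kappa z$ on $U$. Then $[S_W]\lesssim\kappa z$, and we may also assume $|S_W|\le2z$. The spectrum of $S|_W$ has a gap of size $\gtrsim z$. It gives a nontrivial splitting $\Pi=\Pi'+\Pi''$ with $[\Pi'],[\Pi'']\lesssim\kappa$. We show that the active vectors lie almost in one of the two summands.

Put $B=(1-\pi)\Pi'\pi$. Up to $O(\kappa)$, curvature commutes with $\pi$ and $\Pi'$. By Lemma \ref{mixed}, up to $O(\kappa)$ the endomorphism $\Rm(\pi X,Y)$ annihilates $1-\pi$, and $\Rm(X-\pi X,Y)$ annihilates $\pi$. Hence $|B\Rm(X,Y)|\lesssim\kappa$, and Lemma \ref{flatdir} gives $|Bu|\le\Gamma\kappa\mu'$ with $\|\mu'\|\lesssim1$.

The operator $E=\pi\Pi'\pi$ satisfies $E-E^2=B^*B$ and has a spectral gap of size $\gtrsim1$ inside $[\frac14,\frac34]$. Let $\pi=P+Q$ be the corresponding splitting, with $P$ the upper part. Then
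\[
|v-\Pi'v|\le2|Bv|\ \text{ if }Pv=v,\qquad |\Pi'v|\le2|Bv|\ \text{ if }Qv=v .
\]
Apply Lemma \ref{split}(i) to $P+Q$, and use (3) if the summand selected is $Q$. After possibly exchanging $\Pi'$ and $\Pi''$, we obtain
\[
|u-\Pi'u|\le\Gamma\kappa\mu'',\qquad\|\mu''\|\lesssim1 .
\]

Keep the projections of the flag, replace $\Pi$ by $\Pi'$, and replace $\mu$ by $\max(\mu,\mu'')$. The new error in (1) is $O(|L_W|[\Pi'])=O(\kappa^2z)$. The new error in the second term of (4) is $O(\kappa z\cdot\Gamma\kappa\bar\mu)$. The number $\lambda$ moves by at most $z$. The tensor $S-\lambda-S_W$ changes by a symmetric operator of norm $O(z)$ that vanishes on the new $W$. So the new error in the first term of (4) is quadratic in the components of $u$ and $u'$ normal to the new $W$, and is $O(z\Gamma^2\kappa^2\bar\mu^2)$. Since $\kappa^2z=\Gamma^2\ep$, conditions (1)--(4) hold with $\ep$ replaced by $C\Gamma^4\ep$.

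\emph{Conclusion.} Each step lowers the rank of $\pi$ or of $\Pi$, so there are at most $2m$ steps. Throughout, $K\le K_*$ and $\ep\le(C\Gamma^4)^{2m}\ep_0$. When neither case applies, we have $z\le\Gamma^4\ep$ and $\beta\le\Gamma^3\ep$. By (1), $|S_W|+|L_W|\lesssim\Gamma^5\ep$ along $\gamma$. By (4) and the hypothesis on $\nabla S-L$,
\[
|\ip{(S-\lambda)u,u'}|+|\ip{(\nabla_uS)u',u''}|\lesssim\Gamma^5\ep\bar\mu^2 .
\]
Now apply Lemma \ref{variation} to $A=\phi(S-\lambda)$, for which $d^\nabla A=d\phi\wedge(S-\lambda)+\phi\,d^\nabla S$.
\end{proof}

\section{Lower Bounds on the Geodesic Distance}

Let $f_\tau$, $h$ and $\Lambda$ be as in Theorem \ref{scale}. Then
\begin{equation}\label{gdot}
\p_\tau g(X,Y)=\ip{df X,\nabla_Yh}+\ip{\nabla_Xh,df Y}.
\end{equation}
Implied constants now depend on $m$ and $N$. Near a point $y\in N$, let $(e_a)$ be a radially parallel orthonormal frame and let $Z$ be the gradient of $\frac12\operatorname{dist}(y,\cdot)^2$. On the ball of small radius $r$ about $y$,
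\begin{equation}\label{frame}
|\nabla e_a|\lesssim r,\qquad|Z|\le r,\qquad|\nabla Z-\Id|\lesssim r^2 .
\end{equation}
We take $y$ to be the image of the base point of the loop under consideration, and we pull $e_a$ and $Z$ back by $f$.

\begin{lemma}\label{closed}
The length $\ell$ of a sufficiently short closed geodesic of $g$, held fixed as a curve in $M$, satisfies $|\p_\tau\ell|\lesssim\ell^4\Lambda$.
\end{lemma}

\begin{proof}
Parametrize by arclength, put $h_j=\nabla_T^jh=\nabla^jh(T,\dots,T)$, and let $m_j=\sup|h_j|$. We have $\ip{h_j,e_a}'=\ip{h_{j+1},e_a}+O(\ell m_j)$. By periodicity, $\ip{h_{j+1},e_a}$ has mean $O(\ell m_j)$. Its oscillation is $O(\ell m_{j+2}+\ell^2m_{j+1})$. Hence $m_{j+1}\lesssim\ell(m_j+m_{j+2})$. This gives $m_1,m_3\lesssim\ell\Lambda$, and then $m_2\lesssim\ell^2\Lambda$. Since $dfT=\nabla_TZ+O(\ell^2)$,
\[
\p_\tau\ell=\oint\ip{h_1,dfT}=-\oint\ip{h_2,Z}+O(\ell^3m_1)=O(\ell^4\Lambda).\qedhere
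\]
\end{proof}

\begin{lemma}\label{drift}
The exponent $\alpha=\alpha(m)$ can be chosen so that the following holds for small $\rho$. Let $g$ be $\rho$-flat, and let $\gamma$ maximize $F$ among loops of norm $<8\rho$. If $\|\gamma\|\le2\rho$ and $F(\gamma)\ge\frac12$, then $|\p_\tau\log F(\gamma)|\lesssim\rho^3\Lambda$.
\end{lemma}

\begin{proof}
The loop has constant speed, since otherwise a reparametrization would increase $F$. Put $r=\|\gamma\|$ and rescale lengths in $M$ and $N$ by $1/r$. We are then in the setting of Section \ref{extremal}, with $w(t)=\omega_\rho(rt)/\omega_\rho(r)$ and $b\ge\frac\delta2(r/\rho)^\alpha$. On $B_3(x_0)$,
\[
|\nabla^jh|\le r^{j-1}\Lambda\quad(j\le5),\qquad |\bar R|+|\nabla e_a|+|\nabla Z-df|\lesssim r^2,\qquad|Z|\lesssim1 .
\]
Call a quantity \emph{small} if it is $O(b^{-C}r^3\Lambda)$ with $C=C(m)$.

For an $f^*TN$-valued one-form $\zeta$, define $A_\zeta$ by $\ip{A_\zeta X,Y}=\ip{\zeta(X),\nabla_Yh}$. By \eqref{gdot}, we have to estimate $\V(A_{df})$.

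The Ricci identity gives $|\nabla h\circ\Rm(X,Y)|\lesssim r^2\Lambda$. Lemma \ref{flatdir}, applied to $\nabla h$ and the trivial flag, gives $|\nabla_uh|\lesssim\Gamma r\Lambda\mu'$ for active $u$. Moreover
\[
\Theta_{A_\zeta}(X,Y,U)=\ip{d^\nabla\zeta(X,Y),\nabla_Uh}+\ip{\zeta(Y),\nabla^2h(X,U)}-\ip{\zeta(X),\nabla^2h(Y,U)} .
\]
Therefore
\begin{equation}\label{zeta}
\V(A_\zeta)\text{ is small whenever }|\zeta|+|d^\nabla\zeta|\lesssim r^2 .
\end{equation}

Let $H$ be the symmetric part of $\nabla^2h$, and put $S_a=\ip{H,e_a}$ and $L_a(v)=\ip{\nabla_vH,e_a}$. The bounds above and the Ricci identities for $H$ and $\nabla H$ show that $(S_a,L_a)$ satisfies the hypothesis of Proposition \ref{affine} with $\ep_0=Cr^3\Lambda$. Let $\lambda_a$ be the resulting number.

For a section $\psi$ of $f^*TN$, define a vector field $X$ by $\ip{X,\cdot}=\ip{\psi,\nabla h}$. Then $\nabla X$ and $A_{\nabla\psi}+\sum_a\ip{\psi,e_a}S_a$ have the same symmetric part. By \eqref{crit},
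\begin{equation}\label{gauge}
\V(A_{\nabla\psi})=-\sum_a\V\big(\ip{\psi,e_a}S_a\big).
\end{equation}
We use this twice, noting that $d^\nabla\nabla\psi=\bar R(df,df)\psi$ and $d^\nabla df=0$.

First take $\psi=e_a$. By \eqref{zeta}, $\V(S_a)$ is small. Proposition \ref{affine} with $\phi=1$, together with $|\V(\Id)|\ge\alpha$, shows that $\lambda_a$ is small. Since $\V(\phi\Id)=O(1/b)$, the proposition now shows that $\V(\phi S_a)$ is small whenever $|\phi|+|d\phi|\lesssim1$.

Next take $\psi=Z$. By \eqref{gauge}, $\V(A_{\nabla Z})$ is small. By \eqref{zeta}, so is $\V(A_{df-\nabla Z})$.

Thus $|\V(A_{df})|\lesssim b^{-C_*}r^3\Lambda$, where $C_*\ge3$ depends on $m$ but not on $\alpha$. With $\alpha=3/C_*$ we have $b^{-C_*}r^3\lesssim\rho^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scale}]
Being $\rho$-flat is a closed condition in $\tau$. Let $[0,\tau_1]$ be the maximal initial interval on which it holds. On this interval put
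\[
\ell(\tau)=\min\Big(16\rho,\inf_{\gamma\text{ essential}}\|\gamma\|\Big),\qquad
\Phi(\tau)=\max\Big(\tfrac12,\sup_{0<\|\gamma\|<8\rho}F(\gamma)\Big).
\]
Since $g_0$ is $2\rho$-flat, $\Phi(0)\le2^{-\alpha}$. For the same reason, \eqref{flow} contracts all loops of norm $<16\rho$, so $\ell(0)=16\rho$.

By Lemma \ref{gap}, whether a loop of norm $\le20\rho$ is essential does not change under a small change of $\tau$. Hence $\ell$ is Lipschitz. Uniformly close loops of norm $\le20\rho$ are joined through loops of norm $<100\rho$. So if $\ell<16\rho$, the infimum is attained, and a minimizer is a nonconstant closed geodesic. Where $\ell$ is differentiable, its derivative is that of the length of this geodesic. Lemma \ref{closed} gives $|(\log\ell)'|\lesssim\rho^3\Lambda$ almost everywhere. For small $c$ we conclude that $\ell>9\rho$ on $[0,\tau_1]$.

By \eqref{quarter}, it follows that $F\le\frac14$ for $2\rho\le\|\gamma\|\le9\rho$. Also $F\to0$ as $\|\gamma\|\to0$, uniformly in $\tau$. So $\Phi$ is Lipschitz, and where $\Phi>\frac12$ the supremum is attained at a loop of norm $\le2\rho$. Lemma \ref{drift} gives $|(\log\Phi)'|\lesssim\rho^3\Lambda$ almost everywhere. For small $c$ we obtain $\Phi(\tau_1)<1$.

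Thus at $\tau_1$ the function $F$ stays below a constant less than $1$ on all loops of norm $\le9\rho$. On these loops $F$ is continuous in $\tau$, uniformly in the loop. Hence $g_\tau$ is $\rho$-flat for $\tau$ near $\tau_1$, and $\tau_1=1$.
\end{proof}

\begin{corollary}\label{ball}
Under the assumptions of Theorem \ref{main}, let $f_0$ be smooth and let $R>0$. There is a constant $C$ such that
\[
\sum_{j\le5}\|\nabla^jh\|_\infty\le C\|h\|_G
\]
for all smooth $h$, at every $f$ that is joined to $f_0$ by a smooth path of length $<R$.
\end{corollary}

\begin{proof}
Constants may now depend on $G$. Let $g$ be $\rho$-flat with $\rho\le1$, and put $M_j=\|\nabla^jh\|_\infty$. We claim that
\begin{equation}\label{cube}
\Lambda\lesssim\rho^{-3}\|h\|_G ,
\end{equation}
where for $N=\R^d$ we may first subtract a constant vector from $h$. This is harmless, because translations do not change $g_\tau$.

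For $m\le6$, the claim follows from Lemma \ref{sobolev} and \eqref{interp}.

Let $m=7$ and let $\Delta$ be the diameter of $g$. From any point there starts a minimizing geodesic of length $\Delta/2$. A point of $M$ lies within distance $\rho$ of this geodesic for a set of parameters of measure at most $2\rho$. Integrating the square of Lemma \ref{sobolev} along the geodesic therefore gives $\int|\nabla^jh|^2\lesssim\rho^{-6}\|h\|_G^2$ for $j\le7$. The one-dimensional Sobolev inequality yields
\[
M_j\lesssim(1+\Delta^{-1/2})\rho^{-3}\|h\|_G,\qquad j\le6 .
\]
If $f$ is not null-homotopic, then $\Delta$ is at least the injectivity radius of $N$, and \eqref{cube} follows. It also follows if $N=\R^d$ and $\Delta\ge1$. If $N=\R^d$ and $\Delta<1$, subtracting a value of $h$ gives $M_0\le\Delta M_1$. By \eqref{interp}, $M_j\lesssim\Delta M_{j+1}$ for all $j\le5$. This proves \eqref{cube} in the last case.

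By \eqref{cube} and Theorem \ref{scale}, there is $c_1>0$, independent of $\rho$, such that a path of length $\le c_1$ starting at a $2\rho$-flat metric consists of $\rho$-flat metrics. Indeed, up to the first time at which $\rho^3\int\Lambda=c$, the metrics are $\rho$-flat and \eqref{cube} applies. So this time is not reached if $c_1$ is small.

Choose $\rho_1\le\min(\rho_0,1)$ such that $g_0$ is $\rho_1$-flat, and cut the path into $\lceil R/c_1\rceil$ pieces of length $\le c_1$. Then $g$ is $2^{-\lceil R/c_1\rceil}\rho_1$-flat, and Lemma \ref{sobolev} gives the assertion.
\end{proof}

\section{Geodesic Completeness for Sobolev Metrics}

Embed $N$ isometrically in some $\R^n$. Let $\mathsf D$ be the covariant derivative of $\R^n$-valued tensors with respect to a fixed smooth metric on $M$. From now on $C^j$- and $H^j$-norms refer to these data.

The Christoffel symbols of $g$ are affine in $\mathsf D^2f$. By induction, $\nabla^jh-\mathsf D^jh$ is a sum of terms
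\begin{equation}\label{terms}
a(x,f,\mathsf Df)\,\mathsf D^{i_1}f\cdots\mathsf D^{i_p}f\,\mathsf D^lh,\qquad
i_\nu\ge2,\quad l<j,\quad\sum_\nu(i_\nu-1)+\max(l,1)\le j,
\end{equation}
with smooth coefficients $a$. By Sobolev multiplication, $G$ is a smooth metric on $\Imm^k$.

Suppose that $f$ takes values in a fixed compact subset of $N$, that $g$ is bounded below, and that $\|f\|_{C^2}$ is bounded. The Moser product estimates \cite[Ch.~13, \S3]{Ta}, applied to derivatives of $\mathsf D^2f$ and $\mathsf Dh$, then give
\begin{equation}\label{moser}
\|\nabla^jh-\mathsf D^jh\|_{L^2}\lesssim(1+\|f\|_{H^k})\|h\|_{C^1}+\|h\|_{H^{j-1}},\qquad 1\le j\le k .
\end{equation}
By interpolation, $G_f$ is equivalent to the $H^k$-inner product for each fixed $f$. So $G$ is a strong metric, and its distance induces the manifold topology \cite[VII, Prop.~6.1]{La}.

\begin{lemma}\label{equiv}
Under the assumptions of Theorem \ref{main}, the following hold on every metric ball of $\Imm^k(M,N)$. The maps $f$ take values in one compact subset of $N$, the metrics $g$ are uniformly equivalent, $\|f\|_{H^k}$ is bounded, and $\|h\|_{H^k}\lesssim\|h\|_G$.
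\end{lemma}

\begin{proof}
Smooth immersions and smooth paths are dense, and $G$ is continuous. So it suffices to consider smooth paths of length $<R$ that start at a fixed smooth $f_0$. Constants may depend on $f_0$ and $R$.

By Corollary \ref{ball} and \eqref{gdot}, the images stay in a compact set and the metrics are uniformly equivalent. Hence $\|h\|_{C^1}\lesssim\|h\|_G$. Formula \eqref{terms} with $j=2$ gives $\|h\|_{C^2}\lesssim(1+\|f\|_{C^2})\|h\|_G$. Applied to $h=\p_\tau f$, this bounds $\|f\|_{C^2}$ by Gronwall's inequality. Now \eqref{moser}, \eqref{interp} and induction on $j$ give
\[
\|h\|_{H^k}\lesssim(1+\|f\|_{H^k})\|h\|_G .
\]
A second application of Gronwall's inequality bounds $\|f\|_{H^k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Almost minimizing paths between the terms of a Cauchy sequence stay in one metric ball. By Lemma \ref{equiv} the sequence is Cauchy in $H^k(M,\R^n)$, and its limit is an immersion into $N$. Since $G$ is strong, the sequence converges for the geodesic distance.

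(b) A metrically complete strong Riemannian manifold is geodesically complete \cite[VIII, Prop.~6.5]{La}. This settles $l=k$. For $l>k$ we use the argument of Ebin and Marsden \cite[Thm.~12.1]{EM}. Let $\varphi_t$ be the flow of a smooth vector field on $M$. If the initial data are in $H^l$, their composition with $\varphi_t$ is a $C^{l-k}$-curve in $H^k$. The geodesic flow on $T\Imm^k$ is smooth and commutes with reparametrizations, so the same holds for the solution at any time. As the vector field is arbitrary, the solution stays in $H^l$. This also covers $l=\infty$.

(c) Let $f_i$ be an energy minimizing sequence of paths, with velocities $h_i$. By Lemma \ref{equiv} it is bounded in $H^1([0,1],H^k)$. A subsequence converges weakly in this space, and strongly in $C([0,1],H^{k-1})\subset C([0,1],C^2)$. The limit $f$ is a path in $\Imm^k(M,N)$ with the same endpoints; let $h$ be its velocity.

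Consider the terms \eqref{terms} for $f_i$ and $h_i$. If a term does not contain $\mathsf D^kf_i$, the coefficient of $\mathsf D^lh_i$ converges in $C([0,1],L^2)$, while $\mathsf D^lh_i$ converges weakly in $L^2$. If it contains $\mathsf D^kf_i$, then $p=1$ and $l\le1$, and one integration by parts on $M$ reduces to the previous situation. So $\nabla^jh_i\to\nabla^jh$ in the sense of distributions. These tensors are bounded in $L^2([0,1]\times M)$, so the convergence is weak in $L^2$. The induced metrics converge uniformly. Hence the energy of $f$ is at most the infimum, and $f$ is a minimizing geodesic.
\end{proof}

\end{document}
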